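\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{Power-of-$d$ Choices Load Balancing\\ in Every Heavy-Traffic Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs arrive to $n$ unit-rate exponential servers as a Poisson process of rate $n(1-\eps)$, and each job joins the shortest of $d$ randomly sampled queues. Varma, Castro and Maguluri showed that the steady state concentrates around the fixed point of the mean-field ODE when $\eps=n^{-\gamma}$ with $\gamma<1/2$ and $d=\Omega(\log^3 n)$. They left smaller $d$ and heavier loads open.

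We determine the order of the distance to the fixed point for all $n$, all $d\ge2$ and all $\eps\le1/4$. Both the absolute and the relative error are found up to universal constants, in terms of the root of one explicit equation. However $d$ depends on $n$, the absolute error vanishes if and only if $n\eps\to\infty$. In that range it has order exactly $(n\eps)^{-1/2}$ for fixed $d$. We also prove exponential tail bounds, and we locate the longest queue to within one job for every $\gamma<1$ and every $d\ge2$. The proofs combine an inequality that trades exponential moments for a change of load, a summed covariance estimate, and iterative state space collapse.
\end{abstract}

\section{Introduction}

Consider $n$ servers, each with its own queue and unit service rate, fed by one Poisson stream of rate $n\rho$. Under Power-of-$d$ choices routing, an arriving job inspects $d$ random queues and joins the shortest of them. The standard prediction is that, in steady state, the fraction of queues with at least $i$ jobs is close to
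\[
\pi_i=\rho^{(d^i-1)/(d-1)}.
\]
This is a theorem when $d$ and $\rho$ are fixed and $n\to\infty$ \cite{VDK,Mitz}. We ask how accurate the prediction is when $d$ and the spare capacity $\eps=1-\rho$ depend on $n$ in an arbitrary way.

Varma, Castro and Maguluri \cite{VCM} confirmed the prediction for $\eps=n^{-\gamma}$ under four restrictions: $\gamma<1/2$; $d=\Omega(\log^3n)$; $d^m=2mn^\gamma\log d$ for an integer $m$; and buffers of size $O(\log^3 n)$. They list smaller $d$, other regimes, and the size of the lower order terms as open problems. We remove all four restrictions and find the exact order of the error.

\subsection{Many-Server-Heavy-Traffic Regimes}

\textbf{Mean field} ($\gamma=0$). For fixed $d$ and $\rho$, the maximum queue length \cite{LM} and the error in expected values \cite{Gast} are well understood.

\textbf{Growing spare capacity} ($0<\gamma<1$). For $d=2$, Ying \cite{Ying} proved convergence to the fixed point when $\gamma<1/5$. With finite buffers, Hairi, Liu and Ying \cite{HLY} give a mean square bound for $\gamma<1/4$ and its leading term for $\gamma<1/18$. For growing $d$, the steady-state results \cite{BL,BFL,LY,VCM} need $d$ to exceed $\log^2n$, and they reach $\gamma\ge1/2$ only for part of the parameter range.

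\textbf{Bounded spare capacity} ($\gamma\ge1$). For fixed $d$ and $n\eps=1$, Kalimulina \cite{Kal} recently showed that the centered occupancy has a random limit, and identified it. For fixed $d$ and much smaller $\eps$, the scaled total queue length has an exponential limit \cite{HM}.

\subsection{Main Contributions}

\textbf{Exact order of the error:} Theorem~\ref{thm:main} gives matching upper and lower bounds for every $n$, every $d\ge2$ and every $\rho\in[3/4,1)$. Table~\ref{tab} lists some special cases. The boundary for concentration is $\gamma=1$, for every choice of $d$.

\textbf{High probability bounds:} Theorem~\ref{thm:tail} controls all levels at once with exponentially small failure probability. Theorem~\ref{thm:max} shows that the longest queue is within one of the last level at which $\pi_i>1/n$. Brightwell and Luczak \cite[Section 1]{BL} proposed this as a general hypothesis. We prove it for all $d\ge 2$ and all $\gamma<1$.

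\textbf{Method:} The key estimate is Lemma~\ref{lem:cov}. It bounds the errors made at all levels of the fixed point recursion together, with no loss in $d$ or in the number of levels.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Parameters, with $\eps=n^{-\gamma}$ & Absolute error & Relative error\\ \hline
$d$ fixed, $\gamma<1$ & $n^{-(1-\gamma)/2}$ & $n^{-(1-\gamma)/2}$\\
$d=n^{o(1)}$, $\gamma<1$ & $n^{-(1-\gamma)/2+o(1)}$ & $n^{-(1-\gamma)/2+o(1)}$\\
$d=\lceil n^\beta\rceil$, $\gamma<1$, $\xi>0$ & $n^{\gamma-1+\xi/2}$ & $n^{-\xi/2}$\\
$d=\lceil n^\beta\rceil$, $\gamma<1$, $\xi\le0$ & $n^{\gamma-1}$ & $1$\\
any $d$, $\gamma\ge1$ & $n^{\gamma-1}$ & $1$\\ \hline
\end{tabular}
\caption{Orders of the two errors in Theorem~\ref{thm:main}. Here $\xi=1-2\gamma+\beta\lfloor\gamma/\beta\rfloor$.}
\label{tab}
\end{table}

\subsection{Related Work}

The closest results are \cite{VCM,BL,BFL}. They treat parameters for which almost all queues have the same length, which excludes bounded $d$. Brightwell, Fairthorne and Luczak \cite{BFL} take $d$ of order $n^\beta$ with $\gamma/\beta$ not an integer, under the condition $\xi>0$ of Table~\ref{tab}. Corollary~\ref{cor} shows that this condition is necessary for small relative error, and that the absolute error vanishes without it. The papers \cite{BL,BFL} also bound mixing times, which we do not study. Process-level limits in heavy traffic appear in \cite{EG,BBD}. You \cite{You} obtains stationary limits for policies that always use an idle server if there is one, a class that does not contain Power-of-$d$.

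Several of our tools are borrowed.
\begin{itemize}
\item The coupling in Appendix~\ref{app:pre} is standard (see \cite{LM}), as is the bound \eqref{eq:mean} (see \cite{EG}). Lemma~\ref{lem:fkg} is a case of Harris's inequality \cite{Harris}.
\item Lemma~\ref{lem:tilt} uses semigroup interpolation, a common route to deviation bounds \cite{Joulin}. We have not seen this particular inequality elsewhere.
\item Lemma~\ref{lem:barrier} is a stationary form of the entropy inequality for monotone difference schemes \cite{CM}. Applying it level by level follows the iterative state space collapse (SSC) of \cite{LGY,VCM}.
\item Quadratic test functions and moment bounds on the spread of the queues come from the drift method \cite{ES}. Geometric weights on the levels appear in \cite{BL,Kal}.
\end{itemize}

\subsection{Notation}
The letters $c$ and $C$, with or without subscripts, denote positive universal constants. They do not depend on $n$, $d$ or $\rho$. We write $x\asymp y$ if $cy\le x\le Cy$, and $\E[Y;A]$ for $\E[Y\mathbf 1_A]$. Sums over levels start at $1$ unless stated otherwise.

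\section{Model}

There are $n\ge1$ servers with infinite buffers and independent exponential service times of mean one. Each arrival samples $d\ge2$ queues uniformly with replacement and joins a shortest one. We assume $3/4\le\rho<1$. Finite buffers are discussed in Appendix~\ref{app:vcm}.

Let $s_i$ be the fraction of queues with at least $i$ jobs, so $s_0=1$, and put $f(x)=\rho x^d$. The coordinate $s_i$ increases by $1/n$ at rate $n(f(s_{i-1})-f(s_i))$ and decreases by $1/n$ at rate $n(s_i-s_{i+1})$. Its drift is
\[
F_i(s)=f(s_{i-1})-f(s_i)-s_i+s_{i+1}.
\]
Let $G$ be the generator. For queue lengths $q_1,\dots,q_n$ and $1<z<1/\rho$, the function $V=\sum_l z^{q_l}$ satisfies $GV\le-(z-1)(1/z-\rho)V+n$. Hence there is a unique stationary law, and under it the number of jobs has all moments. The total jump rate is at most $2n$, so every integrable function has mean drift zero in steady state.

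Let $S$ have the stationary law. Write $\mu_i=\E S_i$ and $U_i=1-S_i$, and let $X=\sum_iS_i$ be the average queue length. We write $\mu_i(r)$ and $\E_r$ when the load is $r$ instead of $\rho$. The drift of $\sum_{j>i}s_j$ is $f(s_i)-s_{i+1}$. With Jensen's inequality and $\pi_{i+1}=f(\pi_i)$, this gives
\begin{equation}\label{eq:mean}
\mu_{i+1}=\E f(S_i),\qquad \mu_i\ge\pi_i\qquad(i\ge0).
\end{equation}
These relations hold at every load in $(0,1)$. In particular $\mu_1=\rho$.

\section{Results and Insights}

\subsection{Intuition: ODE approximation}

The ODE $\dot s_i=F_i(s)$ has fixed point $\pi$. Put
\[
\ell_i=\log(1/\pi_i),\qquad m=\max\{i:\ell_i\le2\},\qquad \kappa=\sum_i\ell_i\pi_i .
\]
Then $m=\log(1/\eps)/\log d+O(1)$ is the typical queue length. At load $\rho^{1-\delta}$ the fixed point is $(\pi_i^{1-\delta})$, and it holds
\[
\Phi(\delta)=\sum_i\big(\pi_i^{1-\delta}-\pi_i\big)
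\]
extra jobs per server. The function $\Phi$ is convex and increases from $0$ to $\infty$ on $[0,1)$.

Heuristically, the number of jobs is a slow variable, and the profile stays near the fixed point that holds that many jobs. Near $(\pi_i^{1-\delta})$ there are $n\Phi(\delta)$ extra jobs. They feel a restoring drift of order $n\eps\delta$, against noise with variance rate of order $n$. Such an excursion should have probability $\exp(-\Theta(n\eps\delta\Phi(\delta)))$. We therefore define $\delta_*\in(0,1)$ as the unique root of
\begin{equation}\label{eq:delta}
n\eps\,\delta_*\,\Phi(\delta_*)=1 .
\end{equation}
The proofs do not use this heuristic. They do use the following facts, often without comment.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $\eps d^{i-1}\le\ell_1d^{i-1}\le\ell_i\le2\ell_1d^{i-1}\le3\eps d^{i-1}$ and $2\ell_i\le\ell_{i+1}\le(d+1)\ell_i$. For $i\le m$ we have $\pi_i\ge e^{-2}$ and $1-\pi_i\asymp\ell_i$. For $i>m$ we have $\pi_i<e^{-2}$. Also $\sum_{i\le m}\ell_i\le4$.
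\item[(ii)] For $\theta\in[1/2,1]$ and $p\in\{1/2,1\}$, $\sum_i(\ell_i\pi_i^\theta)^p\le C\max_{r\in\{m,m+1\}}(\ell_r\pi_r^\theta)^p\le C$.
\item[(iii)] $c\min\{1,(n\eps)^{-1/2}\}\le\delta_*\le(n\eps\kappa)^{-1/2}$, and $\kappa\ge c/d$.
\item[(iv)] For $0<\delta\le1/2$, the load $\rho^{1-\delta}$ has spare capacity in $[\eps/2,\eps]$, and its value of $m$ is $m$ or $m+1$.
\end{enumerate}
\end{lemma}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For all $n\ge1$, $d\ge2$ and $\rho\in[3/4,1)$,
\[
\E\sum_i|S_i-\pi_i|\asymp\frac1{n\eps\delta_*},
\qquad\qquad
\sup_{i\ge1}\frac{\E|S_i-\pi_i|}{1-\pi_i}\asymp\delta_* .
\]
\end{theorem}

We call these quantities the absolute and the relative error. The relative error compares the number of queues shorter than $i$ with its prediction $n(1-\pi_i)$, as in \cite{VCM}.

\begin{theorem}\label{thm:tail}
For all $n\ge1$, $d\ge2$, $\rho\in[3/4,1)$ and $\delta\in(0,1]$,
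\[
\P\Big(\sup_{i\ge1}\frac{|S_i-\pi_i|}{1-\pi_i}>\delta\Big)\le Cn\exp\big(-c\,\delta^2n\eps^2d^{m-1}\big).
\]
\end{theorem}

The quantity $n\eps^2d^{m-1}$ is at least $\max\{n\eps^2,cn\eps/d\}$. So it is polynomially large for all $d$ when $\gamma<1/2$, and for all $\gamma<1$ when $d=n^{o(1)}$. Appendix~\ref{app:vcm} recovers the conclusion of \cite[Theorem 1]{VCM} from Theorem~\ref{thm:tail}.

\begin{theorem}\label{thm:max}
Fix $\gamma<1$. Let $d\ge2$ and $\eps\in[n^{-\gamma},1/4]$ depend on $n$ arbitrarily, and let $k=\max\{i:\pi_i>1/n\}$. With probability tending to one as $n\to\infty$, the longest queue has length $k-1$, $k$ or $k+1$.
\end{theorem}

\subsubsection{Phase Transitions}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Along any sequence of parameters, the absolute error tends to zero if and only if $n\eps\to\infty$. It is at most $C(n\eps)^{-1/2}$ when $n\eps\ge1$.
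\item[(b)] For fixed $d$ and $n\eps\ge1$, both errors have order $(n\eps)^{-1/2}$, with constants depending on $d$.
\item[(c)] Let $\eps=n^{-\gamma}$ and $d=\lceil n^\beta\rceil$ with $0<\gamma<1$ and $\beta>0$, and put $\xi=1-2\gamma+\beta\lfloor\gamma/\beta\rfloor$. For large $n$ we have $\delta_*\asymp\min\{1,n^{-\xi/2}\}$. So the relative error vanishes if and only if $\xi>0$.
\item[(d)] For all parameters, $\E X=\log(1/\eps)/\log d+O(1+1/(n\eps))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a), (b) and (d) follow from Theorem~\ref{thm:main}, Lemma~\ref{lem:basic}(iii) and $\sum_i\pi_i=m+O(1)$. In (c) we have $\ell_i\sim n^{\beta(i-1)-\gamma}$, so $m=\lfloor\gamma/\beta\rfloor+1$ and $\ell_{m+1}$ grows like a power of $n$. By Lemma~\ref{lem:basic}(ii), $\Phi(\delta)\asymp\delta\ell_m$ for $\delta\le1/2$. Since $n\eps\ell_m\sim n^\xi$, the claim follows from \eqref{eq:delta}.
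\end{proof}

\subsubsection{Matching Upper and Lower Bounds}

\begin{proposition}\label{prop:low}
For every real $x$, $\ \E|X-x|\cdot\E|S_1-\rho|\ge1/(6n)$.
\end{proposition}

\begin{proposition}\label{prop:up}
The absolute error is at most $C/(n\eps\delta_*)$, and the relative error is at most $C\delta_*$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x=\sum_i\pi_i$ in Proposition~\ref{prop:low}. Since $1-\pi_1=\eps$, the product of the two errors is at least $1/(6n\eps)$. Each upper bound in Proposition~\ref{prop:up} therefore gives the lower bound for the other error.
\end{proof}

As $x$ is arbitrary in Proposition~\ref{prop:low}, no other deterministic profile has an absolute error of smaller order than that of $\pi$.

\subsection{Tilting and Iterative State Space Collapse}

We now state three general tools. They are proved in Appendix~\ref{app:pre}, along with Lemma~\ref{lem:basic}. A bounded function $H$ of the state is \emph{increasing} if adding a job never decreases it. It is \emph{admissible} if adding a job always changes it by an amount in $[0,1]$. For a finite set $I$ of levels, $n\sum_{i\in I}s_i$ is admissible.

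\begin{lemma}[Positive correlations]\label{lem:fkg}
If $H$ and $H'$ are increasing, then $\Cov(H(S),H'(S))\ge0$.
\end{lemma}

\begin{lemma}[Tilting]\label{lem:tilt}
If $H$ is admissible, $t\in\mathbb R$ and $\rho e^t<1$, then
\[
\log\E_\rho\, e^{tH(S)}\le t\,\E_{\rho e^t}H(S).
\]
\end{lemma}

Take $H=ns_i$ and $t=\pm\delta\ell_1$. Markov's inequality and \eqref{eq:mean} give, for $\delta\in(0,1)$ and $y>0$,
\begin{equation}\label{eq:tails}
\P\big(S_i\ge\mu_i(\rho^{1-\delta})+y\big)\le e^{-n\eps\delta y},\qquad
\P\big(S_i\le\pi_i^{1+\delta}-y\big)\le e^{-n\eps\delta y}.
\end{equation}
These bounds are effective near level $m$. The next lemma passes information from level $k+1$ to the levels below it.

\begin{lemma}[Barrier]\label{lem:barrier}
Let $k\ge1$, $\sigma\in\{1,-1\}$ and $\eta\ge0$. Let $b_0=1$ and $b_1,\dots,b_{k+1}\in[0,1]$ satisfy $\sigma F_j(b)\le-\eta$ for $1\le j\le k$. Let $E_j$ be the event $\{S_j>b_j\}$ if $\sigma=1$, and its complement if $\sigma=-1$. Put
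\[
\Gamma_j=\E\big[f(S_{j-1})-f(S_j);\ b_j-1/n<S_j\le b_j\big].
\]
Then
\[
\E\big(\sigma(f(S_k)-f(b_k))\big)^++\eta\sum_{j\le k}\P(E_j)\le\E\big(\sigma(S_{k+1}-b_{k+1})\big)^++\sum_{j\le k}\Gamma_j .
\]
\end{lemma}

\section{Lower Bound}

If the number of idle servers is nearly constant, then the number of jobs has little drift and must spread out. The following proof quantifies this.

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $N=nX$. Balancing the flow between $N=j$ and $N=j+1$ gives $\rho\P(N=j)=\E[S_1;N=j+1]$. Summing over $j\ge k$,
\[
\rho\,\P(N=k)=\E[S_1-\rho;N>k]\le\E(S_1-\rho)^+=\tfrac12\E|S_1-\rho|.
\]
So every atom of $N$ has mass at most $p=\E|S_1-\rho|/(2\rho)$, and $p\le\eps/\rho\le1/3$. Hence $\P(|N-nx|\le r)\le(2r+1)p$ for $r\ge0$. Integrating over $r$ gives $\E|N-nx|\ge(1-p)^2/(4p)\ge1/(9p)$. Finally, $2\rho/9\ge1/6$.
\end{proof}

\section{Upper Bound}

We prove Proposition~\ref{prop:up}. The lemmas of this section are proved in Appendix~\ref{app:up}.

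\subsection{Absolute Error}

Deviations below the fixed point follow from tilting alone.

\begin{lemma}\label{lem:neg}
$\sum_i\E(\pi_i-S_i)^+\le C\sqrt{\kappa/(n\eps)}\le C/(n\eps\delta_*)$.
\end{lemma}

It remains to bound the biases $\mu_i-\pi_i$. By \eqref{eq:mean}, they come from the gaps in Jensen's inequality at the successive levels. We measure all of these gaps by one number. Put $a=\rho d\ge3/2$ and
\[
\omega=\frac1\eps\sum_{j\le m}a^{1-j}\Cov\big(S_j,f(S_j)\big).
\]

\begin{lemma}[Covariance estimate]\label{lem:cov}
We have $\omega\le C/(n\eps)$. Moreover, for every integer $L\ge1$,
\[
\omega\le C\Big(1-\mu_{m+L}+\frac1{n\eps L}+\frac{md}n\Big).
\]
\end{lemma}

\begin{lemma}[Bias]\label{lem:bias}
For $i\le m$, $\mu_i\le\pi_i+C\omega\ell_i$. For $i\le m+1$ and $\delta\in(0,1)$, $\mu_i\le\pi_i^{1-\delta}+C\omega/\delta$.
\end{lemma}

The next lemma handles the levels above $m$.

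\begin{lemma}\label{lem:sum}
If $\mu_k(\rho^{0.9})\le x-\theta$ with $\theta>0$, then $\sum_{i\ge k}\P(S_i>x)\le10/(n\eps\theta)$.
\end{lemma}

When $n\eps$ is bounded, the first bound on $\omega$ is too weak. The second bound yields the following substitute.

\begin{lemma}\label{lem:crude}
For all parameters, $\E X\le m+C+C/(n\eps)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:up}, absolute error]
Put $e_i=\mu_i-\pi_i\ge0$. Since $\E|S_i-\pi_i|=e_i+2\E(\pi_i-S_i)^+$, Lemma~\ref{lem:neg} reduces the claim to $\sum_ie_i\le C/(n\eps\delta_*)$. Let $K$ be a large universal constant.

Suppose $n\eps\le K$. Since $\sum_i\pi_i\ge m-4$, Lemma~\ref{lem:crude} gives $\sum_ie_i\le C/(n\eps)$, which suffices.

Suppose $n\eps>K$. Lemmas~\ref{lem:cov} and~\ref{lem:bias}, with \eqref{eq:delta}, give
\[
\sum_{i\le m}e_i\le\frac C{n\eps},\qquad e_{m+1}\le\Phi(\delta_*)+\frac C{n\eps\delta_*}\le\frac {C}{n\eps\delta_*}.
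\]
The same lemmas at load $\rho^{0.9}$, with $\delta=1/2$, give $\mu_{m+1}(\rho^{0.9})\le e^{-0.9}+C/K\le0.45$. By Lemma~\ref{lem:sum}, $\sum_{i>m}\P(S_i>1/2)\le C/(n\eps)$.

For $i>m$ and $\pi_i<x\le1/2$, we have $(f(x)-f(\pi_i))/(x-\pi_i)\le(x+\pi_i)^{d-1}\le2/3$. Thus \eqref{eq:mean} gives
\[
e_{i+1}\le\tfrac23\big(e_i+\E(\pi_i-S_i)^+\big)+\P(S_i>1/2).
\]
Summing over $i>m$ and using Lemma~\ref{lem:neg} completes the proof.
\end{proof}

\subsection{Relative Error}

\begin{proof}[Proof of Proposition~\ref{prop:up}, relative error]
Write $\delta=\delta_*$. By \eqref{eq:mean},
\[
\E|S_i-\pi_i|\le2\E(S_i-\pi_i)^+\le2(1-\pi_i),
\]
so we may assume $\delta\le1/4$. Then $\Phi(\delta)\le C\delta$, and \eqref{eq:delta} gives
\begin{equation}\label{eq:small}
1/(n\eps\delta)\le C\delta .
\end{equation}
For $i>m$ the claim follows from \eqref{eq:small} and the bound on the absolute error. It remains to show that $\E(S_i-\pi_i)^+\le C\delta\eps d^{i-1}$ for $i\le m$.

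\textbf{Barriers.} For $\tau\in[2\delta\ell_1,4\delta\ell_1]$ and $j\ge1$, let $b_j=\pi_je^{\tau d^{j-1}}$. A dot denotes the derivative in $\tau$. We have
\[
\pi_j^{1-\delta}\le b_j\le1,\qquad b_{j+1}=f(b_j),\qquad \dot b_j=d^{j-1}b_j,\qquad f'(b_j)=\dot b_{j+1}/\dot b_j .
\]
Also $F_1(b)=\rho-b_1\le0$, and $F_j(b)=0$ for $j\ge2$. Put $y_k=\E(S_k-b_k)^+/\dot b_k$. Lemma~\ref{lem:barrier} with $\sigma=1$ and $\eta=0$, together with the convexity of $f$, gives
\begin{equation}\label{eq:down}
y_k\le y_{k+1}+\frac1{\dot b_{k+1}}\sum_{j\le k}\Gamma_j .
\end{equation}

\textbf{Base case.} By Lemma~\ref{lem:basic}(ii) and the convexity of $\Phi$, some $r\in\{m,m+1\}$ satisfies
\[
\ell_r\pi_r^{1-\delta}\ge c\Phi'(\delta)\ge c\Phi(\delta)/\delta=c/(n\eps\delta^2).
\]
Hence $\dot b_r\ge c/(n\eps^2\delta^2)$. The bound on the absolute error now gives $y_r\le C\eps\delta$.

\textbf{Descent.} Let a bar denote the average over $\tau$. For $j\le m$ we have $\dot b_j\ge e^{-2}d^{j-1}$. So, for a given value of $S_j$, the event in $\Gamma_j$ occurs for a set of $\tau$ of length at most $e^2d^{1-j}/n$. Put $p_j=\mu_j-\mu_{j+1}=\E[f(S_{j-1})-f(S_j)]$. Then
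\[
\bar\Gamma_j\le Cp_jd^{1-j}/(n\eps\delta).
\]
Since $p_j\le1-\pi_{j+1}\le C\eps d^j$, we get $\bar\Gamma_j\le Cd/(n\delta)$. The last terms in \eqref{eq:down} with $k<m$ therefore contribute on average at most
\[
\frac C{n\delta}\sum_{k\ge1}kd^{1-k}\le\frac C{n\delta}\le C\eps\delta .
\]
If $r=m+1$, we also need the term with $k=m$. Since $\sum_jp_j\le1$, we have $\sum_{j\le m}\bar\Gamma_j\le C/(n\eps\delta)$. By the lower bound on $\dot b_r$, this term contributes at most $C\eps\delta$ as well.

Thus $\bar y_i\le C\eps\delta$ for all $i\le m$. Finally, $\E(S_i-\pi_i)^+\le b_i-\pi_i+\dot b_iy_i\le d^{i-1}(\tau+y_i)$, and averaging over $\tau$ finishes the proof.
\end{proof}

\section{High Probability Bounds}

\subsection{All Levels at Once}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $z=\delta^2n\eps\ell_m$. By rescaling $\delta$, it suffices to show that the supremum exceeds $C\delta$ with probability at most $Cne^{-cz}$, for $\delta$ below a small constant. We may assume that $z$ exceeds a large constant. Then $n\eps\delta^2\ge z/2$ is large, and in particular $\eps\delta\ge1/n$.

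\textbf{Step 1: levels $i\ge m$.} Lemmas~\ref{lem:cov} and~\ref{lem:bias} at load $\rho^{1-\delta}$ give
\[
\mu_m(\rho^{1-\delta})\le\pi_m^{1-\delta}+C\ell_m/(n\eps)\le\pi_m+2\delta\ell_m .
\]
Also $\pi_m^{1+\delta}\ge\pi_m-\delta\ell_m$. By \eqref{eq:tails},
\begin{equation}\label{eq:top}
\P(|S_m-\pi_m|\ge3\delta\ell_m)\le2e^{-z}.
\end{equation}
For $i>m$, Corollary~\ref{cor}(a) gives $\mu_i(\rho^{1-\delta})\le\pi_i^{1-\delta}+C/\sqrt{n\eps}\le\pi_i+C\delta$. Also $\pi_i^{1+\delta}\ge\pi_i-\delta$. So \eqref{eq:tails} gives $\P(|S_i-\pi_i|>C\delta)\le2e^{-z/2}$. Take a union bound over $m<i\le m+n$. The remaining levels follow because $S_i$ decreases in $i$ and $\pi_{m+n}\le1/n\le\delta$. This finishes the proof if $m=1$.

\textbf{Step 2: barriers.} Let $m\ge2$ and $\sigma=\pm1$. Put $\tau_0=12e^4\delta\ell_1$ and $\eta=e^{-4}d\tau_0/8\ge d\eps\delta$. For $\tau\in[\tau_0,2\tau_0]$ define
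\[
b_1=\rho+\sigma\tau,\qquad b_{j+1}=f(b_j)-\sigma j\eta\quad(1\le j<m).
\]
Then $\sigma F_j(b)\le-\eta$ for $j<m$. Let $h_j=d^{j-1}\pi_j^2$, so that $h_j\ge e^{-4}d^{j-1}$ for $j\le m$. We claim that for $j\le m$,
\begin{equation}\label{eq:bar}
\tfrac12\tau_0h_j\le\sigma(b_j-\pi_j)\le2\tau_0d^{j-1},\qquad b_j\in[\pi_j^2,1],\qquad\sigma\dot b_j\ge h_j .
\end{equation}
The first statement implies the second, since $2\tau_0d^{j-1}\le\pi_j(1-\pi_j)$ for small $\delta$. On $[\pi_j^2,1]$ we have $h_{j+1}/h_j\le f'\le d$. The upper bound and the bound on $\dot b_j$ follow by induction. For the lower bound, $\sigma(b_j-\pi_j)/h_j$ starts above $\tau_0$ and drops by at most $e^4j\eta d^{-j}$ at step $j$. These drops sum to at most $4e^4\eta/d=\tau_0/2$. This proves \eqref{eq:bar}.

\textbf{Step 3: iteration.} By \eqref{eq:bar}, $\sigma(b_m-\pi_m)\ge3\delta\ell_m$. Let $\Pi(\tau)=\sum_{j<m}\P(E_j(\tau))$, which is nonincreasing in $\tau$. Lemma~\ref{lem:barrier} with $k=m-1$ and \eqref{eq:top} give
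\[
\eta\Pi(\tau)\le2e^{-z}+\sum_{j<m}\Gamma_j(\tau).
\]
Let $w\ge e^4/n$, and average this inequality over $[\tau+w,\tau+2w]\subset[\tau_0,2\tau_0]$, where $\tau\ge\tau_0$. On the event in $\Gamma_j$,
\[
f(S_{j-1})-f(S_j)\le dU_j\le d(2\ell_j+1/n)\le C\eps d^j .
\]
For a given value of $S_j$, this event occurs for a set of parameters of length at most $e^4d^{1-j}/n$. That set is empty unless $E_j(\tau)$ holds, because $wh_j\ge1/n$. Therefore
\[
\eta\Pi(\tau+2w)\le2e^{-z}+\frac{C_1d\eps}{nw}\,\Pi(\tau).
\]
Choose $w=\max\{2C_1,e^4\}/(n\delta)$. Then $\Pi(\tau+2w)\le2e^{-z}/\eta+\Pi(\tau)/2$, and so
\[
\Pi(2\tau_0)\le4e^{-z}/\eta+m2^{-\lfloor\tau_0/(2w)\rfloor}\le Cne^{-cz}.
\]
Here we used $1/\eta\le n$, $m\le2/\eps\le2n$ and $\tau_0/w\ge cn\eps\delta^2$. Outside the events $E_j(2\tau_0)$ for both signs, \eqref{eq:bar} gives $|S_j-\pi_j|\le C\delta(1-\pi_j)$ for all $j<m$.
\end{proof}

\subsection{The Longest Queue}

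\begin{proof}[Proof of Theorem~\ref{thm:max}]
Call an event \emph{very likely} if it fails with probability $O(n^{-A})$ for every $A$. Put $y=n^{-(1-\gamma)/3}$. By \eqref{eq:tails} with $\delta=1/10$ and Corollary~\ref{cor}(a), the event
\begin{equation}\label{eq:likely}
\pi_i^{1.1}-y\le S_i\le\pi_i^{0.9}+y
\end{equation}
is very likely, uniformly in $i$. Let $j$ be the last level with $\pi_j\ge y^{1/2}$, so $j\le k$. We must show that $S_{k-1}>0$ and $S_{k+2}=0$ with probability tending to one. Note that $\pi_{k-1}\ge n^{-1/d}$ and $\P(S_{k+2}>0)\le n\mu_{k+2}\le n\E S_{k+1}^d$.

\textbf{Case 1: $d\ge15/(1-\gamma)$.} By \eqref{eq:likely}, $S_{k+1}\le S_{j+1}\le y^{0.4}$ is very likely, and $y^{0.4d}\le n^{-2}$. Also $\pi_{k-1}\ge y^{1/5}$, so $S_{k-1}>0$ is very likely.

\textbf{Case 2: $d<15/(1-\gamma)$.} Now $\pi_j\to0$ and $k-j=O(1)$, and $\pi_j^{1.1}/2\le S_j\le2\pi_j^{0.9}$ is very likely. Let $M=\lceil\log^2n\rceil$. For $i>m$ the event $S_i\le1/2$ is very likely, and $\mu_{i+1}\le\mu_i/2+\P(S_i>1/2)$. Hence $S_{M+1}=0$ is very likely. We now climb one level at a time.

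Suppose that $S_i\le b$ is very likely. Let $\mathcal G=\{S_i\le b,\ S_{M+1}=0\}$ and $Z=n\sum_{l>i}S_l$. On $\mathcal G$, the variable $Z$ is at most $nM$, increases at rate at most $nb^d$, and decreases at rate at least $Z/M$. Flow balance gives, for $r\ge2Mnb^d$,
\[
\P(Z=r+1,\mathcal G)\le\tfrac12\P(Z=r,\mathcal G)+nM\,\P(\mathcal G^c).
\]
So $S_{i+1}\le2Mb^d+(M+1)/n$ is very likely. After $O(1)$ steps, $S_{k+1}\le n^{-0.9+o(1)}$ is very likely. Hence $n\E S_{k+1}^d\to0$.

Suppose instead that $S_i\ge b$ is very likely, where $nb^d\ge n^{1/3}$. Let $Z=nS_{i+1}$ and $r\le nb^d/8$. On $\{S_i\ge b,\ Z=r\}$, the variable $Z$ increases at rate at least $nb^d/2$. On $\{Z=r+1\}$ it decreases at rate at most $nb^d/4$. Hence
\[
\P(Z=r)\le\tfrac12\P(Z=r+1)+\P(S_i<b),
\]
and $S_{i+1}\ge b^d/16$ is very likely. Since $\pi_{k-1}^{1.1}\ge n^{-0.55}$, this step can be repeated from level $j$ up to level $k-1$ if $j<k-1$. In all cases $S_{k-1}>0$ is very likely.
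\end{proof}

\section{Conclusion and Future Work}

The root $\delta_*$ of \eqref{eq:delta} determines the order of both errors of the mean-field prediction, for every number of servers, every $d\ge2$ and every load in $[3/4,1)$. We have not identified sharp constants or limit laws for the fluctuations, and we do not claim that the tail bound in Theorem~\ref{thm:tail} is optimal. It would also be natural to extend Theorem~\ref{thm:max} to sequences with $n\eps\to\infty$ arbitrarily slowly.

\begin{thebibliography}{99}\small
\bibitem{BBD} S. Bhamidi, A. Budhiraja and M. Dewaskar. Near equilibrium fluctuations for supermarket models with growing choices. arXiv:2006.03621.
\bibitem{BFL} G. Brightwell, M. Fairthorne and M. Luczak. The supermarket model with bounded queue lengths in equilibrium. \emph{J. Stat. Phys.} 173 (2018).
\bibitem{BL} G. Brightwell and M. Luczak. The supermarket model with arrival rate tending to one. arXiv:1201.5523.
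\bibitem{CM} M. Crandall and A. Majda. Monotone difference approximations for scalar conservation laws. \emph{Math. Comp.} 34 (1980).
\bibitem{ES} A. Eryilmaz and R. Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Syst.} 72 (2012).
\bibitem{EG} P. Eschenfeldt and D. Gamarnik. Supermarket queueing system in the heavy traffic regime. Short queue dynamics. arXiv:1610.03522.
\bibitem{Gast} N. Gast. Expected values estimated via mean-field approximation are $1/N$-accurate. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1 (2017).
\bibitem{HLY} Hairi, X. Liu and L. Ying. Beyond scaling: calculable error bounds of the power-of-two-choices mean-field model in heavy-traffic. arXiv:2012.06613.
\bibitem{Harris} T. E. Harris. A correlation inequality for Markov processes in partially ordered state spaces. \emph{Ann. Probab.} 5 (1977).
\bibitem{HM} D. Hurtado-Lange and S. T. Maguluri. A load balancing system in the many-server heavy-traffic asymptotics. \emph{Queueing Syst.} 101 (2022).
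\bibitem{Joulin} A. Joulin. Poisson-type deviation inequalities for curved continuous-time Markov chains. \emph{Bernoulli} 13 (2007).
\bibitem{Kal} E. Yu. Kalimulina. Critical heavy traffic and diffusion limits for shortest-of-$d$ dynamic routing. arXiv:2611.22569.
\bibitem{LGY} X. Liu, K. Gong and L. Ying. Steady-state analysis of load balancing with Coxian-2 distributed service times. \emph{Naval Res. Logist.} 69 (2022).
\bibitem{LY} X. Liu and L. Ying. Steady-state analysis of load-balancing algorithms in the sub-Halfin--Whitt regime. \emph{J. Appl. Probab.} 57 (2020).
\bibitem{LM} M. Luczak and C. McDiarmid. On the maximum queue length in the supermarket model. \emph{Ann. Probab.} 34 (2006).
\bibitem{Mitz} M. Mitzenmacher. The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.} 12 (2001).
\bibitem{Turner} S. R. E. Turner. The effect of increasing routing choice on resource pooling. \emph{Probab. Engrg. Inform. Sci.} 12 (1998).
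\bibitem{VCM} S. M. Varma, F. Castro and S. T. Maguluri. Power-of-$d$ choices load balancing in the sub-Halfin-Whitt regime. arXiv preprint, 2022.
\bibitem{VDK} N. Vvedenskaya, R. Dobrushin and F. Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. \emph{Probl. Inf. Transm.} 32 (1996).
\bibitem{Ying} L. Ying. Stein's method for mean field approximations in light and heavy traffic regimes. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1 (2017).
\bibitem{You} W. You. Routing information and stationary limits in many-server load balancing. arXiv:2611.19766.
\end{thebibliography}

\appendix

\section{Proof of Preliminary Lemmas}\label{app:pre}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Part (i) follows from $\ell_{i+1}=d\ell_i+\ell_1$ and $\eps\le\ell_1\le1.2\eps$.

For (ii), if $i\le m$ then $\ell_i\pi_i^\theta\le e^22^{i-m}\ell_m\pi_m^\theta$. If $i>m$, put $x=\ell_i/\ell_{m+1}\ge2^{i-m-1}$. Then $\ell_i\pi_i^\theta\le xe^{1-x}\ell_{m+1}\pi_{m+1}^\theta$. Both families of coefficients are summable, and so are their square roots.

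For (iii), convexity gives $\Phi(\delta)\ge\kappa\delta$. For $\delta\le1/2$, convexity and (ii) give $\Phi(\delta)\le\delta\Phi'(1/2)\le C\delta$. Insert these bounds in \eqref{eq:delta}. Also $\kappa\ge\ell_m\pi_m\ge2e^{-2}/(d+1)$.

Part (iv) follows from $1-\sqrt\rho\ge\eps/2$ and $\ell_{m+2}/2\ge\ell_{m+1}>2$.
\end{proof}

\textbf{A coupling.} List the queues in decreasing order of length. An arrival draws $d$ independent uniform ranks and joins the queue with the largest one. A potential departure draws one uniform rank and removes a job from that queue if it is nonempty. The list is sorted after each event.

Drive two systems by the same events. If one list is coordinatewise below the other, this remains true, and the difference in their numbers of jobs does not increase. So two systems that differ by one added job continue to do so until they merge. Consequently, for any positive arrival and service rates, the semigroup preserves increasing functions and admissible functions.

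\begin{proof}[Proof of Lemma~\ref{lem:fkg}]
Let $P_u$ be the semigroup, and put $h=P_uH$ and $h'=P_uH'$. Both are increasing, and each jump adds or removes one job. Hence $G(hh')\ge hGh'+h'Gh$. Since $\E G(hh')=0$, the function $u\mapsto\E[P_uH\cdot P_uH']$ is nonincreasing. It starts at $\E[HH']$ and tends to $\E H\,\E H'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Assume $t\ne0$. Write $G=\rho G_++G_-$, where $G_+$ describes arrivals at total rate $n$ and $G_-$ describes departures. The generator
\[
\widetilde G=\rho\,\frac{e^t-1}t\,G_++\frac{1-e^{-t}}t\,G_-
\]
has positive coefficients and is a time change of the system with load $\rho e^t$. Let $h_u=e^{u\widetilde G}H$, which is admissible. For $x\in[0,1]$ we have $e^{\pm tx}-1\le x(e^{\pm t}-1)$. Applying this to each jump gives
\[
Ge^{th_u}\le e^{th_u}\big(\rho(e^t-1)G_+h_u+(1-e^{-t})G_-h_u\big)=te^{th_u}\widetilde Gh_u=\partial_ue^{th_u}.
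\]
The left side has mean zero under $\E_\rho$. So $\E_\rho e^{th_u}$ is nondecreasing in $u$. As $u\to\infty$, $h_u$ converges boundedly and pointwise to the constant $\E_{\rho e^t}H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Balance the flow between $S_j=x-1/n$ and $S_j=x$, and sum over the lattice points $x>b_j$. This gives $\E[F_j(S);S_j>b_j]=-\Gamma_j$. Since $\E F_j(S)=0$, we have $\sigma\E[F_j(S);E_j]=-\Gamma_j$ for either sign.

Put $Y_j=(\sigma(S_j-b_j))^+$ and $Z_j=(\sigma(f(S_j)-f(b_j)))^+$, so $Z_0=0$. As $f$ is increasing,
\[
\mathbf 1_{E_j}\,\sigma\big(F_j(S)-F_j(b)\big)\le Z_{j-1}-Z_j-Y_j+Y_{j+1}.
\]
The mean of the left side is at least $\eta\P(E_j)-\Gamma_j$. The right sides, summed over $j\le k$, give $Y_{k+1}-Y_1-Z_k\le Y_{k+1}-Z_k$.
\end{proof}

\section{Proof of Lemmas for Upper Bound}\label{app:up}

\begin{proof}[Proof of Lemma~\ref{lem:neg}]
Let $D=\ell_i/\ell_1\le\ell_i/\eps$. For $t>0$, Lemma~\ref{lem:tilt} and \eqref{eq:mean} at load $\rho e^{-t}$ give
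\[
\log\E e^{-tnS_i}\le-tn\pi_ie^{-tD}\le-tn\pi_i+t^2nD\pi_i .
\]
Hence $\P(S_i\le\pi_i-y)\le\exp(-ny^2/(4D\pi_i))$, and $\E(\pi_i-S_i)^+\le2\sqrt{\ell_i\pi_i/(n\eps)}$. Sum over $i$ and use Lemma~\ref{lem:basic}(ii) and (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
\textbf{Step 1: covariance with $X$.} For $j\ge0$ let $T_j=\sum_{i>j}S_i$ and $J_j=f(S_j)-S_{j+1}$. Then $J_j$ is the drift of $T_j$, and $\E J_j=0$. Whenever $T_j$ jumps, $X$ jumps by the same amount. So $\E G(XT_j)=0$ reads
\begin{equation}\label{eq:XT}
\Cov(X,J_j)-\Cov(T_j,S_1)+2\mu_{j+1}/n=0 .
\end{equation}
By Lemma~\ref{lem:fkg}, it follows that $-\Cov(X,J_j)\le2/n$.

Let $R(x)=f(x)-\rho+a(1-x)$, which is nonnegative and decreasing on $[0,1]$. Define
\[
w_j=a^{-j}R(S_j)\quad(1\le j<m),\qquad w_m=a^{1-m}U_m,\qquad W=\sum_{j\le m}w_j .
\]
Each $w_j$ is a nonnegative decreasing function of the state. We have $J_0+\eps=U_1$ and $J_j+\eps=R(S_j)+U_{j+1}-aU_j$. Hence $W=\sum_{j=0}^{m-1}a^{-j}(J_j+\eps)$. Since $\sum_{j\ge0}a^{-j}\le3$,
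\begin{equation}\label{eq:W}
\E W\le3\eps,\qquad\sum_l\Cov(W,U_l)=-\Cov(W,X)\le6/n .
\end{equation}

Put $\Lambda=\sum_{j\le m}\Cov(w_j,U_j+U_{j+1})$. By Lemma~\ref{lem:fkg}, every $\Cov(w_j,U_l)$ is nonnegative, so \eqref{eq:W} gives $\Lambda\le6/n$. Also, $U_l$ increases with $l$, so
\[
\Lambda\le2\E[WU_{m+1}]\le\frac2L\sum_{l=m+1}^{m+L}\E[WU_l]\le6\eps(1-\mu_{m+L})+\frac{12}{nL}.
\]

\textbf{Step 2: one equation for each level.} Put
\[
\alpha_j=\Cov(S_j,f(S_j)),\quad v_j=\Var S_j,\quad g_j=\Cov(f(S_j),S_{j+1}),\quad p_j=\mu_j-\mu_{j+1}.
\]
Note that $g_0=0$. The identity $\E G(S_j^2)=0$ reads
\begin{equation}\label{eq:level}
\alpha_j+v_j=g_{j-1}+\Cov(S_j,S_{j+1})+p_j/n .
\end{equation}
Define
\[
\mathcal A=\sum_{j\le m}a^{1-j}\alpha_j=\eps\omega,\qquad
\mathcal V=\sum_{j\le m}a^{1-j}v_j,\qquad
\mathcal N=\frac1n\sum_{j\le m}a^{1-j}p_j .
\]
Clearly $\mathcal N\le1/n$. From $1-\mu_{j+1}\le\eps+a(1-\mu_j)$ we get $p_j\le1-\mu_{j+1}\le3\eps a^j$. So also $\mathcal N\le3md\eps/n$.

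Since $aS_j-f(S_j)+R(S_j)$ is constant, for $j<m$ we have
\begin{align*}
a^{1-j}v_j&=a^{-j}\alpha_j+\Cov(w_j,U_j),\\
a^{1-j}\Cov(S_j,S_{j+1})&=a^{-j}g_j+\Cov(w_j,U_{j+1}).
\end{align*}
For $j=m$, the two left sides equal $\Cov(w_m,U_m)$ and $\Cov(w_m,U_{m+1})$. Summing the first relation gives
\begin{equation}\label{eq:V}
\mathcal V\le\mathcal A/a+\Lambda .
\end{equation}
Multiplying \eqref{eq:level} by $a^{1-j}$, summing, and using the second relation gives
\[
\mathcal A+\mathcal V\le2\sum_{1\le j<m}a^{-j}g_j+\Lambda+\mathcal N .
\]

\textbf{Step 3: closing the system.} Since $0\le f'\le a$, we have $\Var f(S_j)\le a\alpha_j$. Thus
\[
a^{-j}g_j\le(a^{1-j}\alpha_j)^{1/2}(a^{-j}v_{j+1})^{1/2}.
\]
By Cauchy--Schwarz, $\sum_{j<m}a^{-j}g_j\le\sqrt{\mathcal A\mathcal V}$. Therefore $(\sqrt{\mathcal A}-\sqrt{\mathcal V})^2\le\Lambda+\mathcal N$. With \eqref{eq:V},
\[
\sqrt{\mathcal A}\le\sqrt{\mathcal A/a}+\sqrt\Lambda+\sqrt{\Lambda+\mathcal N}.
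\]
As $a\ge3/2$, this gives $\mathcal A\le C(\Lambda+\mathcal N)$. The two pairs of bounds on $\Lambda$ and $\mathcal N$ prove the two claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
For $x\ge0$ and $\mu>0$, we have $|x^d-\mu^d|\ge\mu|x^{d-1}-\mu^{d-1}|$. So, for $j\le m$, convexity and $\mu_j\ge e^{-2}$ give
\[
\E f(S_j)-f(\mu_j)\le\E\big[(S_j-\mu_j)(f'(S_j)-f'(\mu_j))\big]\le e^2d\,\alpha_j ,
\]
where $\alpha_j=\Cov(S_j,f(S_j))$. By \eqref{eq:mean}, $\mu_{j+1}-\pi_{j+1}\le a(\mu_j-\pi_j)+e^2d\alpha_j$. Iterating from $\mu_1=\pi_1$ gives
\[
\mu_i-\pi_i\le e^2d^{i-1}\eps\omega\le e^2\omega\ell_i\qquad(i\le m).
\]
This proves the first claim, and the second for $i\le m$.

Now let $i=m+1$. We may assume $\delta\ge2e^4\omega$, since otherwise the claim is trivial. For $h>0$ and $x\in[0,1]$,
\[
f(x)\le f(\mu_m+h)+(f(x)-f(\mu_m))(x-\mu_m)/h .
\]
Take $h=\delta\ell_m\pi_m/2$. Then $\mu_m+h\le\pi_m(1+\delta\ell_m)\le\pi_m^{1-\delta}$, and $\alpha_m\le a^{m-1}\eps\omega\le\omega\ell_m$. Taking expectations,
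\[
\mu_{m+1}\le f(\pi_m^{1-\delta})+\alpha_m/h\le\pi_{m+1}^{1-\delta}+2e^2\omega/\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
For $L\ge1$, let $H=n\sum_{i=k}^{k+L-1}s_i$. Its mean at load $\rho^{0.9}$ is at most $nL(x-\theta)$. If $S_{k+L-1}>x$, then $H(S)>nLx$. Lemma~\ref{lem:tilt} with $t=\ell_1/10$ gives $\P(S_{k+L-1}>x)\le e^{-n\eps L\theta/10}$. Sum over $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $n_0$ be a large universal constant, chosen in Case 2.

\textbf{Case 1: $\eps\le n^{-3}$ or $n\le n_0$.} Let $V=\sum_l(q_l-X)^2$. Adding or removing a job at queue $l$ changes $V$ by $\pm2(q_l-X)+1-1/n$. Departures contribute a nonpositive first-order term, since $\sum_{l:q_l>0}(q_l-X)\ge0$. Given the state, the shorter of two sampled queues has mean length at most
\[
X-\frac1{2n}\sum_l|q_l-X|\le X-\frac{\sqrt V}{2n}.
\]
Hence $GV\le-\rho\sqrt V+2n$, and
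\[
G(V^2)\le-2\rho V^{3/2}+4nV+2n(2\sqrt V+1)^2 .
\]
Taking expectations gives $\E V^{3/2}\le Cn(\E V+1)$, so $\E V^{3/2}\le Cn^3$. If $U_1>0$, then $X\le\sqrt V$. H\"older's inequality and $\E U_1=\eps$ give
\[
\E[U_1X]\le C\eps^{2/3}n\le C/n .
\]
By \eqref{eq:XT} with $j=0$, $\Cov(X,S_1)=\rho/n$. Thus $\eps\E X=\E[U_1X]+\rho/n\le C/n$.

\textbf{Case 2: $\eps>n^{-3}$, $n>n_0$ and $d\le\sqrt n$.} Let primes refer to the load $\rho^{0.9}$, so that $m'\le m+1\le C\log n$. Put $k=m'+L$. Lemma~\ref{lem:bias} with $\delta=1/2$ and the second bound of Lemma~\ref{lem:cov} give
\[
\mu'_k\le\mu'_{m'+1}\le e^{-1}+C_1\Big(1-\mu'_k+\frac1{n\eps L}+\frac{m'd}n\Big).
\]
Take $L=\lceil20C_1/(n\eps)\rceil$, and take $n_0$ so large that $C_1m'd/n\le1/20$. Then $\mu'_k\le1-2\theta$ with $\theta=1/(4+4C_1)$. Lemma~\ref{lem:sum} gives $\sum_{i\ge k}\P(S_i>1-\theta)\le C/(n\eps)$. By \eqref{eq:mean},
\[
\mu_{i+1}\le\E S_i^2\le(1-\theta)\mu_i+\P(S_i>1-\theta).
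\]
Summing over $i\ge k$ gives $\sum_{i\ge k}\mu_i\le C+C/(n\eps)$. The levels below $k$ contribute at most $k\le m+C+C/(n\eps)$.

\textbf{Case 3: $\eps>n^{-3}$, $n>n_0$ and $d>\sqrt n$.} We use a result of Turner \cite{Turner} (see also \cite[Section 1]{BL}). Two initially empty systems with the same $n$ and $\rho$ can be coupled so that the one with more choices never holds more jobs than the other. So $\E X$ is at most its value for $\lfloor\sqrt n\rfloor$ choices. That system has $m\le8$, and Case 2 applies to it.
\end{proof}

\section{The Setting of \cite{VCM} and Finite Buffers}\label{app:vcm}

In \cite{VCM}, $\eps=n^{-\gamma}$ with $\gamma<1/2$, and the number of choices is $\lfloor d\rfloor$, where $d^{m_n}=2m_nn^\gamma\log d$ and $d=\Omega(\log^3n)$. Since $m_n/d\to0$,
\[
\ell_i=(1+o(1))\,\frac{2m_n\log d}{d^{m_n-i+1}}\qquad(i\le m_n+1).
\]
Hence $m=m_n$ for large $n$, and $\ell_m\to0$ while $\ell_{m+1}\to\infty$. Apply Theorem~\ref{thm:tail} with $\delta=n^{-(1-2\gamma)/4}$. Outside an event of probability $\exp(-n^{\Omega(1)})$, we get $U_i=(1+o(1))\ell_i$ for all $i\le m$, and $S_{m+1}=o(1)$. Moreover,
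\[
\P(S_{m+2}>0)\le n\mu_{m+2}\le n2^{-\lfloor d\rfloor}+n\P(S_{m+1}>1/2)\le e^{-\Omega(\log^3n)} .
\]
These are the conclusions of \cite[Theorem 1]{VCM} for infinite buffers, with a smaller failure probability.

Now let $S^B$ be the stationary state when arrivals to queues of length $B$ are rejected. The coupling of Appendix~\ref{app:pre} gives a joint law with $S^B\le S$. Flow balance gives $\E S^B_{i+1}=\E f(S_i^B)-\E f(S_B^B)$ for $0\le i\le B$. Comparing with \eqref{eq:mean},
\[
\E(S_{i+1}-S^B_{i+1})\le d\,\E(S_i-S^B_i)+\mu_{B+1}.
\]
Therefore $\P(S_i\ne S_i^B)\le2nd^{i-1}\mu_{B+1}$ for $1\le i\le B$. In the setting above, this is $e^{-\Omega(\log^3n)}$ for all $i\le m$ whenever $B\ge m+1$. The bounds on the higher levels transfer because $S^B\le S$. So the same conclusions hold for every buffer size $B\ge m+1$.

\end{document}
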